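\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ddt}{\frac{\partial}{\partial t}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Smoothing by the $(n-1)$-plurisubharmonic flow]{Smoothing of positive currents by the $(n-1)$-plurisubharmonic flow}
\author{Claude}
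\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the currents from which the $(n-1)$-plurisubharmonic flow has a smooth solution, and show that this solution is unique and has the expected maximal time of existence. For an arbitrary singular initial potential we prove a formula, and sharp bounds, for the time at which the flow becomes smooth.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected complex manifold $M$ of dimension $n\geq 3$ and a Hermitian metric $\omega=\sqrt{-1}g_{i\ov j}dz^i\wedge d\ov z^j$ on it. The $(n-1)$-plurisubharmonic flow, proposed by Tosatti-Weinkove \cite{TW1,TW2}, evolves a second Hermitian metric $\omega_t$ by
\begin{equation}\label{pshflow}
\ddt\omega_t^{n-1}=-(n-1)\Ric^C(\omega_t)\wedge\omega^{n-2},
\end{equation}
where $\Ric^C$ denotes the Chern-Ricci form. We will work with the more general equation
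\begin{equation}\label{flow}
\ddt\omega_t^{n-1}=-(n-1)\Ric^C(\omega_t)\wedge\omega^{n-2}+(n-1)\re\Big(\sqrt{-1}\partial\log\frac{\omega_t^n}{\omega^n}\wedge\beta\Big),
\end{equation}
in which $\beta$ is any fixed smooth $(n-2,n-1)$-form. The choice $\beta=0$ gives \eqref{pshflow}, and $\beta=\ov\partial(\omega^{n-2})$ gives the flow associated with Gauduchon's conjecture. For a function $v$ and a smooth real $(n-1,n-1)$-form $\Phi$, set
\begin{gather*}
\cD v=\ddbar v\wedge\omega^{n-2}+\re\big(\sqrt{-1}\partial v\wedge\beta\big),\\
\Phi_t=\Phi-t(n-1)\Ric^C(\omega)\wedge\omega^{n-2},\\
I=\{t>0\ |\ \Phi_t+\cD\psi>0\textrm{ for some }\psi\in C^\infty(M)\},\qquad T=\sup I.
\end{gather*}
The set $I$ is an open interval, possibly empty.

Gill \cite{Gill} proved that the solution of \eqref{pshflow} starting at a Hermitian metric $\omega_0$ exists exactly on $[0,T)$, with $\Phi=\omega_0^{n-1}$. He conjectured a similar formula in the presence of a gradient term. Zheng \cite[Remark 1.5]{Zheng} obtained it for $\beta=\ov\partial(\omega^{n-2})$ from the estimates of Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW}. These results, and those of \cite{GG,PT} on other fully nonlinear flows, concern smooth initial data. Our first theorem makes no assumption on the initial data and decides when the flow can start.

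\begin{theorem}\label{thm1}
Let $\Psi$ be a real $(n-1,n-1)$-current on $M$. The flow \eqref{flow} has a smooth solution on some interval $(0,\ve)$, with $\omega_t^{n-1}\to\Psi$ as currents when $t\to0$, if and only if $\Psi=\Phi+\cD\vp\geq0$ for a smooth form $\Phi$ and a function $\vp\in L^1(M)$ such that
\begin{enumerate}
\item[(a)] $e^{-\vp}\in L^p(M)$ for every $p<\infty$, and
\item[(b)] $I$ contains all sufficiently small $t>0$.
\end{enumerate}
In this case the solution is unique, and its maximal time interval is $(0,T)$.
\end{theorem}

Condition (b) is automatic when $\Phi=\omega_0^{n-1}$, and then $\vp=0$ gives the formulas of Gill and Zheng.

The K\"ahler-Ricci flow was run from continuous potentials by Song-Tian \cite{ST} and from currents with zero Lelong numbers by Guedj-Zeriahi \cite{GZ}. Di Nezza-Lu \cite{DL} proved uniqueness in the latter case, and showed that positive Lelong numbers persist for a while. For the Chern-Ricci flow see T\^o \cite{To} and Dang \cite{Dang}. The Lelong number criterion is false for \eqref{flow}: Example \ref{ex2} gives a potential which is finite everywhere and smooth outside one point, and which the flow never makes smooth.

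When (a) fails there is a waiting time, which we compute. Let $\Psi=\Phi+\cD\vp\geq0$, where we always take the canonical upper semi-continuous representative of $\vp$. In Section \ref{secred} we write \eqref{flow} as a scalar equation and define the {\em weak flow} $U$ to be its largest subsolution with $U(0)=\vp$. For an open set $E\subset M$, let $\Lambda(E)\in[1,\infty]$ be the supremum of those $\lambda$ for which there is a function $v:M\to[-1,0]$ with
\begin{equation*}
\omega^{n-1}+\cD v\geq0\ \textrm{ on }M,\qquad \det(\omega^{n-1}+\cD v)\geq\lambda\det(\omega^{n-1})\ \textrm{ on }E
\end{equation*}
in the viscosity sense. Define
\begin{equation}\label{taudef}
\tau(\vp)=\limsup_{s\to\infty}\frac{s}{\log\Lambda(\{\vp<-s\})}\in[0,\infty].
\end{equation}

\begin{theorem}\label{thm2}
Let $\Phi$ be any smooth real $(n-1,n-1)$-form and suppose that $\Phi+\cD\vp\geq0$.
\begin{enumerate}
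\item For $t\in I\cap(\tau(\vp),\infty)$ the weak flow $U$ is smooth, and $\omega_t^{n-1}=\Phi_t+\cD U(t)$ defines Hermitian metrics solving \eqref{flow}. If this interval is not empty, then $U(t)\to\vp$ pointwise and in $L^1(M)$ as $t\to0$.
\item For $0<t<\tau(\vp)$ the function $U(t)$ is not bounded below.
\end{enumerate}
Thus $I\cap(\tau(\vp),\infty)$ is the largest open set of times at which the weak flow is a Hermitian metric. If $\Phi=\omega_0^{n-1}$, this set is $(\tau(\vp),T)$.
\end{theorem}

We make no claim at the single time $t=\tau(\vp)$. Up to the factor $n/(n-1)$, the smoothing time can be read off from the size of $\vp$ on small geodesic balls. Put
\begin{equation*}
\nu(\vp)=\limsup_{r\to0}\ \sup_{x\in M}\ \frac{\sup_{B(x,r)}\vp}{\log r^2}\in[0,\infty].
\end{equation*}
This is a Lelong number in which the center of the ball may move with the radius.

\begin{theorem}\label{thm3}
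If $\Phi+\cD\vp\geq0$, then
\begin{equation*}
\frac{\nu(\vp)}{n}\leq\tau(\vp)\leq\frac{\nu(\vp)}{n-1}.
\end{equation*}
For the flow \eqref{pshflow} both constants are optimal, on every $(M,\omega)$.
\end{theorem}

For comparison, the K\"ahler-Ricci flow is known to be smooth after the time $\inf\{t>0\ |\ e^{-\vp/t}\in L^1\}$ \cite{GZ}. Example \ref{ex1} shows that \eqref{pshflow} can become smooth strictly before this time.

Here is an outline of the proofs. Sections \ref{secpre}--\ref{sechigh} show that a bound for the potential controls all of its derivatives in the interior of the time interval. For this we localize in time the second order estimate of \cite{HMW,STW} and the blow-up argument of \cite{DK,TW1}. The main problem is then to decide when the potential is bounded. The arguments of \cite{GZ,DL} use the theorems of Skoda and Ko\l odziej, and the potentials here can have poles of power type, to which Skoda's theorem does not apply. In Section \ref{sectau} we instead bound $\Lambda$ from below by taking Lipschitz envelopes of truncations of $\vp$. Such an envelope has a large gradient wherever $\vp$ is very negative, and exponentiating it produces $n-1$ large eigenvalues. In Section \ref{secproof} we add up the functions which define $\Lambda$ to get a subsolution that is bounded at a given time $t>\tau(\vp)$. A Legendre transform in time gives the converse. Uniqueness comes from the concavity of solutions in time.

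\section{Reduction to a scalar equation and notation}\label{secred}

Determinants of $(1,1)$-forms are taken with respect to $\omega$, so $\det\alpha=\alpha^n/\omega^n$. Let $*$ be the Hodge star of $g$, and write
\begin{gather*}
\Pi(\alpha)=\frac{1}{n-1}\big((\tr_\omega\alpha)\omega-\alpha\big),\qquad \chi_t=\frac{*\Phi_t}{(n-1)!},\\
Pv=\frac{*\cD v}{(n-1)!}=\Pi(\ddbar v)+Z(v).
\end{gather*}
The map $\Pi$ preserves nonnegativity and takes a form of rank one to a form of rank $n-1$. The first order term is $Z(v)_{i\ov j}=Z^p_{i\ov j}v_p+\ov{Z^p_{j\ov i}}v_{\ov p}$. In a unitary coframe $e^1,\dots,e^n$, the coefficient $Z^p_{i\ov j}$ is a fixed multiple of $(e^p\wedge\beta\wedge e^j\wedge\ov{e^i})/\omega^n$. Hence
\begin{equation}\label{skew}
Z^p_{i\ov j}=-Z^j_{i\ov p}
\end{equation}
in unitary frames. The covariant derivatives of $Z^p_{i\ov j}$ with respect to the Chern connection of $g$ have the same symmetry. This is the structure used in \cite{STW}.

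The form $*\omega_t^{n-1}/(n-1)!$ has determinant $(\omega_t^n/\omega^n)^{n-1}$. So if $u$ solves
\begin{equation}\label{scalar}
\dot u=\log\det(\chi_t+Pu),\qquad \chi_t+Pu>0,
\end{equation}
then $\omega_t^{n-1}=\Phi_t+\cD u$ solves \eqref{flow}. In the other direction, let $\omega_t$ solve \eqref{flow} on an interval containing $t_1$. Choose $\Phi$ so that $\Phi_{t_1}=\omega_{t_1}^{n-1}$, and put
\begin{equation}\label{potential}
u(t)=(n-1)\int_{t_1}^t\log\frac{\omega_s^n}{\omega^n}\,ds.
\end{equation}
Then $\omega_t^{n-1}=\Phi_t+\cD u$ and $u$ solves \eqref{scalar}.

Next we discuss singular potentials. A $C^2$ function $q$ {\em touches} $v$ at a point if $q\geq v$ nearby, with equality at the point. Let $\alpha$ be a smooth real $(1,1)$-form. An upper semi-continuous $v:M\to[-\infty,\infty)$, not identically $-\infty$, is {\em $\alpha$-admissible} if $\alpha+Pq\geq0$ at $x$ whenever $q$ touches $v$ at $x$. If moreover $\det(\alpha+Pq)\geq\lambda$ whenever $x$ lies in the open set $E$, we say that $\det(\alpha+Pv)\geq\lambda$ on $E$. This is the meaning of the inequalities defining $\Lambda$, with $\alpha=\omega$.

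By the arithmetic-geometric mean inequality, these conditions are equivalent to the linear elliptic inequalities
\begin{equation}\label{linear}
\tr_\gamma(\alpha+Pv)\geq0\ \textrm{ on }M,\qquad \tr_\gamma(\alpha+Pv)\geq n\Big(\frac{\lambda}{\det\gamma}\Big)^{1/n}\ \textrm{ on }E,
\end{equation}
for all Hermitian metrics $\gamma$. For linear elliptic inequalities with smooth coefficients, Harvey-Lawson \cite[Theorem 1.1 and Section 9]{HL} prove the following. Viscosity subsolutions coincide with the subsolutions of classical potential theory. Unless identically $-\infty$, they are locally integrable and are subsolutions as distributions. Conversely, a distributional subsolution is represented by exactly one viscosity subsolution, namely its essential upper limit.

Thus the potentials $\vp$ with $\Phi+\cD\vp\geq0$ are the $\chi_0$-admissible functions. The inequalities \eqref{linear} can be added, and they pass to decreasing limits that are not identically $-\infty$. In particular, if $\det(\alpha+Pv)\geq\lambda$ on $E$ and $v'$ is $\alpha'$-admissible, then
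\begin{equation}\label{sum}
\det\big(\alpha+\alpha'+P(v+v')\big)\geq\lambda\quad\textrm{on }E.
\end{equation}

As in the viscosity theory of Monge-Amp\`ere flows \cite{EGZ}, a {\em subsolution} on $[a,\infty)$ is an upper semi-continuous $w:M\times[a,\infty)\to[-\infty,\infty)$ such that
\begin{equation}\label{subsol}
\chi_t+Pq\geq0\quad\textrm{and}\quad\det(\chi_t+Pq)\geq e^{\dot q}
\end{equation}
at $(x,t)$, whenever $q$ touches $w$ at $(x,t)$ and $t>a$. A function given only on $M\times[a,b]$ is extended by $-\infty$ for $t>b$. With this convention a smooth solution on $[a,b]$ is a subsolution.

\begin{lemma}\label{visc}
Let $w$ be a subsolution on $[a,\infty)$ and let $t_0>a$.
\begin{enumerate}
\item If $q$ touches the restriction of $w$ to $M\times[a,t_0]$ at $(x_0,t_0)$, then \eqref{subsol} holds at that point.
\item The function $w(t_0)$ is $\chi_{t_0}$-admissible or identically $-\infty$.
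\item If $u$ is a smooth solution of \eqref{scalar} on $[a,b]$ and $w(a)\leq u(a)$, then $w\leq u$ on $[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add $|x-x_0|^4+(t-t_0)^2$ to $q$ to make the contact strict. On a small compact neighborhood, the maximum points of $w-q-j(t-t_0)_+^3$ converge to $(x_0,t_0)$ as $j\to\infty$. The term $j(t-t_0)_+^3$ is nondecreasing, so $q$ satisfies \eqref{subsol} at these points, and we pass to the limit. Part (2) is proved in the same way, using $j(t-t_0)^2$. If (3) fails, then $w-u-\ve(t-a)$ has a positive maximum for some $\ve>0$. At that point (1) gives $e^{\dot u}\geq e^{\dot u+\ve}$, which is absurd.
\end{proof}

Let $\vp$ be $\chi_0$-admissible. The weak flow $U$ is the supremum of all subsolutions $w$ on $[0,\infty)$ with $w(0)\leq\vp$. For every smooth $f\geq\vp$ and $b<\infty$, Lemma \ref{visc}(1) shows that
\begin{equation}\label{upper}
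U(t)\leq f+C_{f,b}\,t\qquad\textrm{for }0\leq t\leq b.
\end{equation}
Since \eqref{subsol} is a closed condition, the upper semi-continuous regularization of $U$ is a subsolution \cite[Lemma 4.2]{CIL}. By \eqref{upper} it is at most $\vp$ at time $0$. Hence $U$ is itself a subsolution. Also $U(0)=\vp$, since we may take $w(0)=\vp$ and $w=-\infty$ afterwards.

If $\Phi+\cD\vp=\Phi'+\cD\vp'$, then $\vp'-\vp$ is smooth because $\tr_\omega P$ is elliptic, and the two weak flows differ by $\vp'-\vp$. Therefore $I$, $\tau$, $\nu$ and the currents $\Phi_t+\cD U(t)$ depend only on $\Psi$. Ellipticity also shows that $U(t)$ is smooth whenever $\Phi_t+\cD U(t)$ is.

\section{Preliminary estimates}\label{secpre}

In Sections \ref{secpre}--\ref{sechigh} we study smooth solutions of
\begin{equation}\label{general}
\dot u=\log\det\gt+h,\qquad \gt=\chi_t+Pu>0.
\end{equation}
Here $h\in C^\infty(M)$, and $\chi_t$ is now any family of smooth real $(1,1)$-forms which is affine in $t\in[a,b]$. The linearized operator is $Lv=\tr_{\gt}Pv$.

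The first lemma is the analogue of the lower bound for scalar curvature along the Ricci flow. Concavity in time is also a basic tool in \cite{GLZ}.

\begin{lemma}\label{concave}
If $u$ solves \eqref{general} on $M\times(a,b)$, then $u-n(t-a)\log(t-a)$ is concave in $t$. In particular, a bound for $|u|$ on $(a,b)$ gives a bound for $|\dot u|$ on each compact subinterval.
\end{lemma}

\begin{proof}
We have $\ddot u=\tr_{\gt}(\partial_t\gt)$ and $\partial_t^2\gt=P\ddot u$. Therefore
\begin{equation*}
\Big(\ddt-L\Big)\ddot u=-|\partial_t\gt|^2_{\gt}\leq-\frac{\ddot u^2}{n}.
\end{equation*}
For $a'>a$, the maximum principle gives $(t-a')\ddot u\leq n$ for $t\geq a'$. Now let $a'\to a$.
\end{proof}

From now until the end of Section \ref{sechigh} we assume that
\begin{equation}\label{positive}
\chi_a+P\psi_a>0\quad\textrm{and}\quad\chi_b+P\psi_b>0\qquad\textrm{for some }\psi_a,\psi_b\in C^\infty(M).
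\end{equation}
Subtracting from $u$ the affine path from $\psi_a$ to $\psi_b$ changes $\chi_t$ and $h$ but not the form of \eqref{general}. So in the estimates we may suppose that $\chi_t\geq c_0\omega$ on $[a,b]$ with $c_0>0$.

\begin{lemma}\label{0est}
If $u$ is a smooth solution of \eqref{general} on $M\times[a,b')$ with $b'\leq b$, then $u$ and $\dot u$ are bounded.
\end{lemma}

\begin{proof}
At a spatial maximum of $u$ we have $Pu\leq0$, and at a minimum $Pu\geq0$. This bounds $u$. Choose $A>0$ with $A\chi_t\pm\dot\chi\geq\omega$. Using $Lu=n-\tr_{\gt}\chi_t$ and $(\partial_t-L)\dot u=\tr_{\gt}\dot\chi$, we find
\begin{align*}
(\partial_t-L)(\dot u-Au)&\leq-A\dot u+An,\\
(\partial_t-L)(\dot u+Au)&\geq\tr_{\gt}\omega+A\dot u-An\geq ne^{(h-\dot u)/n}+A\dot u-An.
\end{align*}
Thus $\dot u\leq n$ at a maximum of $\dot u-Au$ with $t>a$, and $\dot u\geq-C$ at a minimum of $\dot u+Au$ with $t>a$.
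\end{proof}

For the interior estimates, let $u$ be a smooth solution on $M\times[a,b']$, where $b'\leq b$, with
\begin{equation}\label{Bbound}
|u|+|\dot u|\leq B.
\end{equation}
A constant is called {\em uniform} if it depends only on $M,\omega,\beta,\chi_t,h,a,b$ and $B$. It must not depend on the spatial derivatives of $u(a)$. The letters $C$ and $c$, and the constants in $O(\cdot)$, are uniform.

\section{Second order estimate}

The following is a version of the estimates of Hou-Ma-Wu \cite{HMW} and Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW} which does not involve the initial data. We use the test function of \cite{STW} with an extra term in $t$; compare also \cite{Gill,Zheng}.

\begin{lemma}\label{2est}
Let $a\leq t_0<t_1\leq b'$ and $K=1+\sup_{M\times[t_0,t_1]}|\nabla u|^2$. Then
\begin{equation*}
\sup_M|\ddbar u(t_1)|\leq C\big(K+(t_1-t_0)^{1-n}\big).
\end{equation*}
\end{lemma}

\begin{proof}
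Subscripts on tensors denote covariant derivatives for the Chern connection of $g$, taken in the order written. Its torsion is $T^p_{ij}=\Gamma^p_{ij}-\Gamma^p_{ji}$. Consider
\begin{equation*}
\eta=\Pi^{-1}(\gt)=(\tr_g\gt)g-(n-1)\gt=\Pi^{-1}(\chi_t)+\ddbar u+W,
\end{equation*}
where $W=\Pi^{-1}(Z(u))$. Let $\mu_1\leq\dots\leq\mu_n$ be the eigenvalues of $\gt$. Those of $\eta$ are $\lambda_k=\sum_i\mu_i-(n-1)\mu_k$. The largest is $\lambda_1$, and $\mu_n\leq\lambda_1$ and $|\lambda_k|\leq C\lambda_1$. Define
\begin{equation*}
Q=\log\lambda_1+f(|\nabla u|^2)+\sigma+(n-1)\log(t-t_0),
\end{equation*}
where
\begin{equation*}
f(s)=-\frac12\log\Big(1-\frac{s}{2K}\Big),\qquad\sigma=e^{D(B-u)}\in[1,e^{2DB}],
\end{equation*}
and $D\geq1$ is a uniform constant to be chosen. We have $\frac1{4K}\leq f'\leq\frac1{2K}$ and $f''=2(f')^2$.

We work at a maximum point of $Q$ on $M\times(t_0,t_1]$, in a unitary frame $e_1,\dots,e_n$ which diagonalizes $\gt$. It is enough to prove that at this point either $(t-t_0)^{n-1}\lambda_1\leq1$ or $\lambda_1\leq CK$. So assume that $(t-t_0)^{n-1}\lambda_1\geq1$ and that $\lambda_1/K$ is large. In particular $|\ddbar u|\leq C\lambda_1$. Put
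\begin{gather*}
F^k=\frac1{n-1}\sum_{i\neq k}\frac1{\mu_i},\qquad\cF=\sum_kF^k=\sum_i\frac1{\mu_i},\\
S_k^2=\sum_p\big(|u_{pk}|^2+|u_{p\ov k}|^2\big),\qquad\cE=\sum_kF^kS_k^2,\qquad X_k=\frac{|\eta_{1\ov1k}|}{\lambda_1}.
\end{gather*}
By \eqref{Bbound} we have $\mu_1^{n-1}\mu_n\leq C$. Since also $\lambda_1\leq n\mu_n$,
\begin{equation}\label{Fbounds}
\cF\geq c\lambda_1^{1/(n-1)}\geq\frac{c}{t-t_0},\qquad F^k\geq c\cF\quad\textrm{for }k>1.
\end{equation}
We can write
\begin{equation}\label{drift}
Lv=\sum_kF^kv_{k\ov k}+2\re\sum_pb^pv_p,\qquad b^p=\sum_i\frac{Z^p_{i\ov i}}{\mu_i}=O(F^p).
\end{equation}
The bound for $b^p$ follows from \eqref{Fbounds} if $p>1$, and from $Z^1_{1\ov1}=0$ if $p=1$. By \eqref{skew} it remains true when $Z^p_{i\ov i}$ is replaced by one of its covariant derivatives.

\medskip\noindent
{\em Step 1: the gradient term.} Commuting derivatives gives $u_{pk}=u_{kp}+O(\sqrt K)$ and
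\begin{equation}\label{comm3}
|u_{pk\ov k}-u_{k\ov kp}|+|u_{\ov pk\ov k}-u_{k\ov k\ov p}|\leq C\Big(\sum_q|u_{q\ov k}|+\sqrt K\Big).
\end{equation}
Differentiating \eqref{general} once and using \eqref{drift}, we get
\begin{equation}\label{once}
\Big|\sum_kF^ku_{pk\ov k}-\dot u_p\Big|+\Big|\sum_kF^ku_{\ov pk\ov k}-\dot u_{\ov p}\Big|\leq C\sum_kF^k(S_k+\sqrt K).
\end{equation}
It follows that
\begin{equation}\label{gradterm}
(L-\partial_t)|\nabla u|^2\geq\cE-C\sqrt K\sum_kF^k(S_k+\sqrt K)\geq\frac{\cE}2-CK\cF.
\end{equation}

\medskip\noindent
{\em Step 2: the largest eigenvalue.} Choose a local unit $(1,0)$-vector field $\xi$, independent of $t$ and with uniformly bounded second derivatives, such that at our point
\begin{equation*}
\xi=e_1,\qquad\nabla_{\ov k}\xi=0,\qquad\nabla_k\xi=-\sum_{p>1}T^p_{1k}e_p.
\end{equation*}
The smooth function $\lambda=\eta(\xi,\ov\xi)$ is at most $\lambda_1$, with equality at our point. So we may replace $\lambda_1$ by $\lambda$ in $Q$. There $\nabla_k\lambda=\eta_{1\ov1k}$ and
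\begin{equation*}
\nabla_{\ov k}\nabla_k\lambda=\eta_{1\ov1k\ov k}-2\re\sum_{p>1}\ov{T^p_{1k}}\eta_{1\ov pk}+O(\lambda_1).
\end{equation*}
The commutation formula for fourth derivatives (see \cite[Section 2]{Gill}) reads
\begin{equation*}
u_{1\ov1k\ov k}=u_{k\ov k1\ov1}+2\re\sum_p\ov{T^p_{1k}}u_{1\ov pk}+O(\lambda_1),
\end{equation*}
and $u_{1\ov pk}=\eta_{1\ov pk}+O(S_k+\sqrt K)$. The torsion terms with $p>1$ cancel, leaving
\begin{equation}\label{lambdakk}
\nabla_{\ov k}\nabla_k\lambda=\eta_{k\ov k1\ov1}+W_{1\ov1k\ov k}-W_{k\ov k1\ov1}+O(\lambda_1X_k+S_k+\lambda_1).
\end{equation}

Let $R=\sum_kF^k(\lambda_1X_k+S_k+\lambda_1)$. Since $W$ is linear in $du$, \eqref{once} gives
\begin{equation*}
\sum_kF^kW_{1\ov1k\ov k}=\partial_tW_{1\ov1}+O(R).
\end{equation*}
Next, $\sum_kF^kW_{k\ov k1\ov1}=\sum_i\mu_i^{-1}Z(u)_{i\ov i1\ov1}$. By \eqref{drift} and the remark following it, this is bounded in absolute value by
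\begin{equation*}
C\sum_pF^p\big(|u_{p1\ov1}|+|u_{\ov p1\ov1}|+|u_{p1}|+|u_{p\ov1}|+|u_p|\big)\leq CR.
\end{equation*}
For the last inequality we used \eqref{comm3}, $|u_{1\ov1p}|\leq\lambda_1X_p+C(S_p+\sqrt K)$ and $|u_{p1}|\leq S_p+C\sqrt K$. Finally, differentiating \eqref{general} twice,
\begin{equation*}
\sum_kF^k\eta_{k\ov k1\ov1}=\dot u_{1\ov1}+G+O(1),
\end{equation*}
where
\begin{equation}\label{Gdef}
G=\sum_{i,j}\frac{|\gt_{i\ov j1}|^2}{\mu_i\mu_j}\geq\sum_{k>1}\frac{|\eta_{k\ov11}|^2}{(n-1)^2\mu_1\mu_k}.
\end{equation}
As $\partial_t\lambda=\dot u_{1\ov1}+\partial_tW_{1\ov1}+O(1)$, we conclude from \eqref{drift} and \eqref{lambdakk} that $(L-\partial_t)\lambda\geq G-CR$. Thus
\begin{equation}\label{loglambda}
(L-\partial_t)\log\lambda\geq\frac G{\lambda_1}-\sum_kF^k\Big(X_k^2+CX_k+\frac{CS_k}{\lambda_1}+C\Big).
\end{equation}

\medskip\noindent
{\em Step 3: the maximum principle.} Let
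\begin{equation*}
Y_k=f'\big|\nabla_k|\nabla u|^2\big|,\qquad N_k=2Y_k^2+D^2\sigma|u_k|^2.
\end{equation*}
From $\nabla_kQ=0$ we get $X_k\leq Y_k+D\sigma|u_k|$, and therefore
\begin{equation}\label{Nbounds}
N_k\geq\frac{X_k^2}{2\sigma},\qquad N_k\geq\frac43X_k^2-4D^2\sigma^2K.
\end{equation}
Since $\cF$ is large, $(\partial_t-L)u=\dot u-n+\tr_{\gt}\chi_t\geq c_0\cF/2$. Also $CS_k/\lambda_1\leq S_k^2/(16K)+C'$. Inserting these bounds, \eqref{Fbounds}, \eqref{gradterm} and \eqref{loglambda} into $(L-\partial_t)Q\leq0$ gives
\begin{equation}\label{mainineq}
0\geq\frac G{\lambda_1}+\sum_kF^k(N_k-X_k^2-CX_k)+\frac{\cE}{16K}+\Big(\frac{c_0D\sigma}2-C\Big)\cF.
\end{equation}
Here and below $C$ is independent of $D$. Put $\delta=1/(8\sigma)$ and
\begin{equation*}
J=\{k\ |\ |\lambda_k|\leq\delta\lambda_1\textrm{ and }F^1\leq\delta F^k\}.
\end{equation*}

Suppose first that $k\in J$. Then $k>1$ and
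\begin{equation*}
\frac{\lambda_1}{(n-1)^2\mu_1\mu_k}=\lambda_1\frac{F^k-F^1}{\lambda_1-\lambda_k}\geq(1-2\delta)F^k.
\end{equation*}
We have $W_{k\ov1}=-(n-1)Z(u)_{k\ov1}$ and $Z^1_{k\ov1}=0$, so $W_{k\ov11}$ does not contain $u_{11}$. Since $u_{k\ov11}=u_{1\ov1k}+O(\lambda_1)$, it follows that
\begin{equation*}
|\eta_{k\ov11}-\eta_{1\ov1k}|^2\leq C\Big(\lambda_1^2+\sum_{p>1}S_p^2\Big)\leq C\Big(\lambda_1^2+\frac{\cE}{\cF}\Big).
\end{equation*}
By \eqref{Gdef} and the inequality $|x+y|^2\geq(1-\delta)|x|^2-|y|^2/\delta$,
\begin{equation*}
\frac G{\lambda_1}\geq(1-3\delta)\sum_{k\in J}F^kX_k^2-C\sigma\Big(\cF+\frac{\cE}{\lambda_1^2}\Big).
\end{equation*}
Now $N_k\geq4\delta X_k^2$ by \eqref{Nbounds}, and $CX_k\leq\delta X_k^2+C'\sigma$. Hence
\begin{equation}\label{inJ}
\frac G{\lambda_1}+\sum_{k\in J}F^k(N_k-X_k^2-CX_k)\geq-C\sigma\Big(\cF+\frac{\cE}{\lambda_1^2}\Big).
\end{equation}

If $k\notin J$, then $\delta^2F^k\lambda_1^2\leq\sum_iF^i\lambda_i^2\leq C(\cE+K\cF)$. The second bound in \eqref{Nbounds} gives $N_k-X_k^2-CX_k\geq-CD^2\sigma^2K$. Hence
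\begin{equation}\label{notinJ}
\sum_{k\notin J}F^k(N_k-X_k^2-CX_k)\geq-CD^2\sigma^4\frac{K^2}{\lambda_1^2}\Big(\frac{\cE}K+\cF\Big).
\end{equation}
Substitute \eqref{inJ} and \eqref{notinJ} into \eqref{mainineq}, and fix $D$ so large that $c_0D\sigma/2-C\sigma\geq1$. We obtain
\begin{equation*}
0\geq\Big(\frac1{16}-CD^2\sigma^4\frac{K^2}{\lambda_1^2}\Big)\Big(\frac{\cE}K+\cF\Big).
\end{equation*}
So $\lambda_1$ is at most a uniform multiple of $K$, as required.
\end{proof}

\section{First order estimate}

\begin{lemma}\label{1est}
There is a uniform $C$ such that $(t-a)^{n-1}|\nabla u|^2\leq C$ on $M\times[a,b']$.
\end{lemma}

We use the blow-up method of Dinew-Ko\l odziej \cite{DK}. On $\C^n$, let $P_0v=\Pi(\ddbar v)$, with $\Pi$ defined by the Euclidean form $\omega_E$. A continuous function $v$ is $(n-1)$-PSH if $P_0v\geq0$ as a current. It is {\em maximal} if in addition the following holds for every bounded open set $\Omega$: a continuous $(n-1)$-PSH function $w$ near $\ov\Omega$ with $w\leq v$ on $\partial\Omega$ satisfies $w\leq v$ on $\Omega$.

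\begin{theorem}[Tosatti-Weinkove \cite{TW1}]\label{liouville}
A maximal $(n-1)$-PSH function on $\C^n$ which is bounded and globally Lipschitz is constant.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{1est}]
Otherwise there are solutions $u_j$ satisfying \eqref{Bbound} for which the maximum of $(t-a)^{n-1}|\nabla u_j|^2$ tends to infinity. Let it be attained at $(x_j,t_j)$, and put $A_j=|\nabla u_j|(x_j,t_j)$, so that $A_j\to\infty$. On $[(a+t_j)/2,t_j]$ we have $|\nabla u_j|^2\leq2^{n-1}A_j^2$. Also $(t_j-a)^{1-n}\leq A_j^2$ for large $j$. Lemma \ref{2est} then gives $|\ddbar u_j(t_j)|\leq CA_j^2$.

We may assume that $x_j\to x$. Take coordinates at $x$ with $\omega(x)=\omega_E$, and set
\begin{equation*}
v_j(z)=u_j(x_j+z/A_j,t_j).
\end{equation*}
The quantities $v_j$, $\nabla v_j$ and $\ddbar v_j$ are uniformly bounded on balls exhausting $\C^n$. By elliptic estimates for the Laplacian, a subsequence converges in $C^1_{\rm loc}$ to a bounded Lipschitz function $v$ with $|\nabla v|(0)=1$. The matrix of $P_0v_j$ differs from that of $A_j^{-2}(\chi_{t_j}+Pu_j)$ by an error which tends to zero locally uniformly. Hence $P_0v\geq0$, and by \eqref{Bbound} we have $\det P_0v_j\to0$ locally uniformly.

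Suppose that $v$ is not maximal. Mollify a function which violates maximality and add a small multiple of $|z|^2$. This gives a bounded open set $\Omega$ and a smooth $w$ with $P_0w\geq\ve\omega_E$ and $\max_{\ov\Omega}(w-v)>\max_{\partial\Omega}(w-v)$. For large $j$, the function $w-v_j$ has an interior maximum. There $P_0v_j\geq\ve\omega_E$, which is impossible. So $v$ is maximal and nonconstant, contradicting Theorem \ref{liouville}.
\end{proof}

\section{Higher order estimates and smooth initial data}\label{sechigh}

\begin{proposition}\label{interior}
Assume \eqref{positive} and \eqref{Bbound}. For every $\ve>0$ and $k$, the $C^k$ norm of $u$ on $M\times[a+\ve,b']$ is bounded in terms of $\ve$, $k$ and uniform constants.
\end{proposition}

\begin{proof}
All the following bounds hold away from $t=a$. Lemmas \ref{2est} and \ref{1est} bound $\nabla u$ and $\ddbar u$. Since $\det\gt\geq c$, the operator $L$ is uniformly elliptic with bounded coefficients. The Krylov-Safonov estimate \cite{Lieb}, applied to $(\partial_t-L)\dot u=\tr_{\gt}\dot\chi$, bounds $\dot u$ in a H\"older norm. The bound on the Laplacian of $u$ bounds $Z(u(t))$ in a H\"older norm on $M$. At each time,
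\begin{equation*}
\det\big(\alpha+\Pi(\ddbar u)\big)=e^{\dot u-h},\qquad\alpha=\chi_t+Z(u).
\end{equation*}
For this equation Tosatti-Wang-Weinkove-Yang \cite[Theorem 1.1]{TWWY} bound $u$ in $C^{2,\gamma}(M)$, for some $\gamma>0$, in terms of bounds for $u$ and its Laplacian and H\"older bounds for $\alpha$ and $\dot u-h$. Interpolating with the bound for $\dot u$ shows that $\nabla^2u$ is also H\"older continuous in time. Parabolic Schauder estimates finish the proof.
\end{proof}

\begin{corollary}\label{smoothdata}
If \eqref{positive} holds, then \eqref{general} has a smooth solution on $M\times[a,b]$ with $u(a)=\psi_a$.
\end{corollary}

\begin{proof}
The equation is parabolic, so a solution exists for a short time. By Lemma \ref{0est} and Proposition \ref{interior}, a solution on $[a,b')$ with $b'\leq b$ extends smoothly to $t=b'$, with $\gt>0$ there. It can therefore be continued up to $t=b$.
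\end{proof}

The flow itself now provides smooth approximations of admissible functions. The argument is a parabolic form of Berman's approximation of envelopes \cite{Berman}.

\begin{lemma}\label{approx}
Suppose that $\alpha+P\psi>0$ for some smooth $\psi$. Then every bounded $\alpha$-admissible function $\vp$ is the decreasing limit of smooth functions $\vp_j$ with $\alpha+P\vp_j>0$.
\end{lemma}

\begin{proof}
We may assume that $\alpha>0$ and $\vp\leq0$. By upper semi-continuity and induction, it is enough to show that for each smooth $f>\vp$ there is a smooth $\vp'$ with $\vp<\vp'<f$ and $\alpha+P\vp'>0$. Choose $\ve>0$ with $f_0:=f-2\ve\geq\vp$. For $N\geq1$, Corollary \ref{smoothdata} gives a solution on $[0,1]$ of
\begin{equation*}
\dot v=\log\det\big((1+Nt)\alpha+Pv\big)+Nf_0,\qquad v(0)=0.
\end{equation*}
We claim that, for a large $C$ independent of $N$,
\begin{equation*}
Nt\vp-Ct\leq v\leq Ntf_0+t(n\log N+C).
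\end{equation*}
At a positive maximum of $Nt\vp-Ct-v$, admissibility gives $Nt\alpha+Pv\geq0$. Then $\dot v\geq\log\det\alpha+Nf_0>N\vp-C$, a contradiction. At a positive maximum of $v-Ntf_0-t(n\log N+C)$ we have $Pv\leq NtPf_0$. Then $\dot v<Nf_0+n\log N+C$, again a contradiction. This proves the claim, and $\vp'=v(1)/(1+N)+\ve$ has the required properties for large $N$.
\end{proof}

\section{Estimates for the smoothing time}\label{sectau}

We return to the forms $\chi_t$ of Section \ref{secred}. Let $\vp$ be $\chi_0$-admissible. Subtracting a constant, we assume that $\vp<0$. Write $E_s=\{\vp<-s\}$, and let $d$ be the Riemannian distance of $g$. Constants may now depend on $\vp$, but not on $s$.

There is a simple way to bound $\Lambda$ from above. Let $q\geq0$ be a smooth function on an open subset of $M$ which vanishes somewhere, and suppose that $\{q\leq1\}$ is compact. Then
\begin{equation}\label{test}
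\{q<1\}\subset E\quad\Longrightarrow\quad\Lambda(E)\leq\sup_{\{q<1\}}\det(\omega+2Pq).
\end{equation}
Indeed, if $-1\leq v\leq0$, then the maximum of $v-2q$ on $\{q\leq1\}$ is attained in $\{q<1\}$. The next lemma gives a bound from below.

\begin{lemma}\label{envelope}
There are $c,\ell_0>0$, depending only on $M,\omega,\beta$, with the following property. Let $f:M\to[0,1]$ be $\omega$-admissible and vanish on an open set $E$. Suppose that $\sup_{B(x,r)}f\geq\ve>0$ for every $x\in M$, and that $\ell:=\ve/(2r)\geq\ell_0$. Then $\Lambda(E)\geq c\,\ell^{2(n-1)}$.
\end{lemma}

\begin{proof}
Consider the Lipschitz function
\begin{equation*}
H(x)=\max_{y\in M}\big(f(y)-\ell\,d(x,y)\big).
\end{equation*}
It satisfies $H\geq f$ and $\ve/2\leq H\leq1$. We claim that if $q$ touches $H$ at $x$, then
\begin{equation}\label{claim}
Pq(x)\geq-C_1\omega,\qquad\textrm{and}\qquad|dq(x)|=\ell\ \textrm{ if }x\in E,
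\end{equation}
where $C_1\geq1$ depends only on $M,\omega,\beta$.

Let $y$ attain the maximum defining $H(x)$. If $y=x$, then $q$ touches $f$ at $x$, so $Pq\geq-\omega$. In this case $f(x)=H(x)>0$, so $x\notin E$.

Suppose now that $d_0=d(x,y)>0$. We have $\ell d_0\leq1$. So if $\ell_0$ is large, $x$ and $y$ lie well inside one of finitely many fixed coordinate balls, on which $d^2$ is smooth. Since $q$ touches the smooth function $f(y)-\ell d(\cdot,y)$ at $x$, we have $|dq(x)|=\ell$. Choose a complex linear isometry $A:(\C^n,g(y))\to(\C^n,g(x))$ with $|A-\mathrm{Id}|\leq Cd_0$, and put
\begin{equation*}
X(z)=x+A(z-y),\qquad\rho(z)=d(X(z),z).
\end{equation*}
Near $y$ we have $q\circ X+\ell\rho\geq H\circ X+\ell\rho\geq f$, with equality at $y$. Therefore
\begin{equation}\label{aty}
\omega+P(q\circ X)+\ell P\rho\geq0\qquad\textrm{at }y.
\end{equation}
The map $X$ is holomorphic and is an isometry at $y$. So only the first order part of $P$ causes an error in the chain rule, and
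\begin{equation*}
P(q\circ X)(y)=A^*\big(Pq(x)\big)+O(d_0|dq(x)|)=A^*\big(Pq(x)\big)+O(1).
\end{equation*}
To estimate $P\rho$, write $\rho^2=G(z,\zeta(z))$, where $G(z,\zeta)=d(z+\zeta,z)^2$ and $\zeta(z)=X(z)-z$. The function $G$ and its $z$-derivatives are $O(|\zeta|^2)$, while $\nabla_\zeta G$ and its $z$-derivatives are $O(|\zeta|)$. The map $\zeta$ is affine, and its value at $y$ and its derivative are both $O(d_0)$. Hence the first two derivatives of $\rho^2$ at $y$ are $O(d_0^2)$. As $\rho(y)=d_0$, those of $\rho$ are $O(d_0)$. Thus $\ell P\rho(y)=O(1)$, and \eqref{aty} proves \eqref{claim}.

Let $\kappa=1/(2eC_1)$ and $v=\kappa(e^H-e)$, so that $-1\leq v\leq0$. A function touching $v$ at $x$ has the form $\kappa(e^q-e)$, where $q$ touches $H$ at $x$. At that point,
\begin{align*}
\omega+\kappa P(e^q)&=\omega+\kappa e^q\big(Pq+\Pi(\sqrt{-1}\partial q\wedge\ov\partial q)\big)\\
&\geq\frac\omega2+\kappa\,\Pi(\sqrt{-1}\partial q\wedge\ov\partial q).
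\end{align*}
The last term is nonnegative, and for $x\in E$ it has $n-1$ eigenvalues equal to a fixed multiple of $\ell^2$. So $v$ is $\omega$-admissible and $\det(\omega+Pv)\geq c\,\ell^{2(n-1)}$ on $E$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm3}]
Let $0<m<\nu(\vp)$. There are arbitrarily small $r$ and points $x$ with $B(x,r)\subset E_s$, where $s=-m\log r^2$. Taking $q=d(x,\cdot)^2/r^2$ in \eqref{test} gives
\begin{equation*}
\Lambda(E_s)\leq Cr^{-2n}=Ce^{ns/m}.
\end{equation*}
Hence $\tau(\vp)\geq m/n$, and the lower bound follows.

Now let $m>\nu(\vp)$ and $0<\ve<1$. Given a large $s$, define $r$ by $m\log r^2=-(1-\ve)s$. Then $\sup_{B(x,r)}\vp\geq-(1-\ve)s$ for every $x$. The function $f=\max(1+\vp/s,0)$ is $\omega$-admissible once $s\omega\geq\chi_0$, and it vanishes on $E_s$. Lemma \ref{envelope} gives
\begin{equation*}
\log\Lambda(E_s)\geq-(n-1)\log r^2-C_\ve=\frac{(n-1)(1-\ve)s}m-C_\ve.
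\end{equation*}
So $\tau(\vp)\leq m/((n-1)(1-\ve))$. Let $\ve\to0$ and $m\to\nu(\vp)$.
\end{proof}

\begin{corollary}\label{equiv}
The conditions $\tau(\vp)=0$, $\nu(\vp)=0$, and $e^{-\vp}\in L^p(M)$ for all $p<\infty$, are equivalent.
\end{corollary}

\begin{proof}
Let $v:M\to[-1,0]$ be $\omega$-admissible with $\det(\omega+Pv)\geq\lambda$ on $E$. Integration by parts shows that the positive measure $\tr_\omega(\omega+Pv)\,\omega^n$ has mass at most $C$. By \eqref{linear} it dominates $n\lambda^{1/n}\omega^n$ on $E$. Thus $\mathrm{Vol}(E)\leq C\Lambda(E)^{-1/n}$. If $\tau(\vp)=0$, then $\mathrm{Vol}(E_s)$ decays faster than every exponential, so $e^{-\vp}\in L^p$ for all $p$.

If $e^{-\vp}\in L^p$, then $r^{2n}\exp(-p\sup_{B(x,r)}\vp)\leq C$ for all $x$ and small $r$, so $\nu(\vp)\leq n/p$. Finally, $\nu(\vp)=0$ implies $\tau(\vp)=0$ by the upper bound just proved.
\end{proof}

In the two examples below, $\Phi=\omega_0^{n-1}$ for any Hermitian metric $\omega_0$. We use coordinates $z$ with $\omega(0)=\omega_E$, and a cut-off function $0\leq\zeta\leq1$ with small support which equals $1$ near $0$. The first example completes the proof of Theorem \ref{thm3}.

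\begin{example}\label{ex1}
Let $\beta=0$ and $a\geq1$. Put $f=|z^1|^2+|z|^{2a}$ and $\vp=\kappa\zeta\log f$. Since $\log f$ is plurisubharmonic, $\vp$ is $\chi_0$-admissible for small $\kappa>0$. We claim that
\begin{equation*}
\nu(\vp)=\kappa,\qquad\tau(\vp)=\frac{\kappa}{n-1+1/a}.
\end{equation*}
Thus $\tau/\nu$ takes every value in $[\frac1n,\frac1{n-1})$.

Both $\nu$ and $\tau$ are homogeneous of degree one, so we compute with $\kappa=1$. Every ball of small radius $r$ contains a point where $\vp\geq\log r^2-C$, and $\vp\leq\log r^2+C$ on $B(0,r)$. So $\nu=1$.

For large $s$ put $r=e^{-s/2}$ and $R=r^{1/a}\geq r$, so that $E_s=\{f<r^2\}$. Taking $q=4|z^1|^2/r^2+4|z|^2/R^2$ in \eqref{test} gives $\Lambda(E_s)\leq Cr^{-2(n-1)}R^{-2}$. For the opposite bound, let
\begin{equation*}
v=\frac{c\,\zeta}s\big(\log(r^2+f)+\log(R^2+|z|^2)\big)-\frac12.
\end{equation*}
For a small fixed $c>0$, this $C^2$ function is $\omega$-admissible and takes values in $[-1,0]$. Plurisubharmonicity of $\log f$ gives $\ddbar\log(r^2+f)\geq r^2(r^2+f)^{-2}\ddbar f$. So on $E_s$,
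\begin{equation*}
\ddbar v\geq\frac{c'}s\big(r^{-2}\sqrt{-1}dz^1\wedge d\ov z^1+R^{-2}\omega\big).
\end{equation*}
Hence $\Lambda(E_s)\geq c''s^{-n}r^{-2(n-1)}R^{-2}$. Altogether $\log\Lambda(E_s)=(n-1+1/a)s+O(\log s)$, which proves the claim.

The volume of $\{f<r^2\}$ is comparable to $r^2R^{2(n-1)}$, so $e^{-\vp/t}$ is integrable only for $t>\kappa/(1+(n-1)/a)$. When $a>1$ this threshold is larger than $\tau(\vp)$.
\end{example}

\begin{example}\label{ex2}
Let $\beta$ be arbitrary. Put $f_{y,\rho}=-\sigma^{-1/2}$, where $\sigma=|z-y|^2+\rho^2$. The Euclidean complex Hessian of $f_{y,\rho}$ has $n-1$ eigenvalues equal to $\frac12\sigma^{-3/2}$, and one between $-\frac14\sigma^{-3/2}$ and $\frac12\sigma^{-3/2}$. Since $n\geq3$, any $n-1$ of them add up to at least $\frac14\sigma^{-3/2}$. Also $|df_{y,\rho}|\leq C|z-y|\sigma^{-3/2}$. So $Pf_{y,\rho}\geq0$ for all $\rho>0$, provided $z$ and $y$ lie in a fixed small ball about $0$. Take $\zeta$ supported in this ball and let
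\begin{equation*}
\vp=\kappa\zeta\sum_{k\geq k_0}4^{-k}f_{y_k,\rho_k},\qquad|y_k|=2^{-k},\qquad\rho_k=4^{-k}k^{-2}.
\end{equation*}
For $k_0$ large and $\kappa>0$ small, the partial sums are $\chi_0$-admissible and decrease to $\vp$. The function $\vp$ is smooth away from $0$, and $\vp(0)\geq-\kappa\sum2^{-k}$ is finite. In particular $\sup_{B(x,r)}\vp/\log r^2\to0$ for every fixed $x$. However, $\vp\leq-\kappa k^2/\sqrt2$ on $\{|z-y_k|<\rho_k\}$, while $\log\rho_k=O(k)$. So $\nu(\vp)=\tau(\vp)=\infty$.
\end{example}

\section{Proof of the main theorems}\label{secproof}

We keep the notation of Section \ref{sectau}. The next two lemmas determine when the weak flow is bounded. The barrier in the first is modeled on one of Guedj-Zeriahi \cite{GZ}.

\begin{lemma}\label{bounded}
If $t_1\in I$ and $t_1>\tau(\vp)$, then $U(t_1)$ is bounded, and $U(t)\to\vp$ pointwise and in $L^1(M)$ as $t\to0$.
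\end{lemma}

\begin{proof}
Fix $t'$ with $\tau(\vp)<t'<t_1$. By \eqref{taudef} there are $c>0$ and $\omega$-admissible functions $v_k:M\to[-1,0]$, for $k=0,1,2,\dots$, with $\det(\omega+Pv_k)\geq ce^{k/t'}$ on $E_k$. The function
\begin{equation*}
V=\sum_{k\geq0}\frac{v_k}{(k+1)(k+2)}
\end{equation*}
is the decreasing limit of its partial sums. So it is $\omega$-admissible, and $-1\leq V\leq0$. By \eqref{sum},
\begin{equation*}
\det(\omega+PV)\geq\frac{c\,e^{k/t'}}{(k+2)^{2n}}\geq c'e^{k/t_1}\qquad\textrm{on }E_k,\textrm{ for every }k.
\end{equation*}

Choose a smooth $\psi$ and $\delta>0$ with $\chi_{t_1}+P\psi\geq\delta\omega$. For $0\leq t\leq t_1$ define
\begin{equation*}
w(t)=\Big(1-\frac t{t_1}\Big)\vp+\frac t{t_1}(\psi+\delta V)+n(t\log t-t)-At,
\end{equation*}
where the first term is $0$ at $t=t_1$. This function is upper semi-continuous, and $w(0)=\vp$. Since $\chi_t$ is affine, \eqref{sum} shows that $w(t)$ is $\chi_t$-admissible and
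\begin{equation}\label{wdet}
\det(\chi_t+Pw(t))\geq c''t^ne^{k/t_1}\qquad\textrm{on }E_k.
\end{equation}

Suppose that $q$ touches $w$ at $(x,t)$ with $0<t\leq t_1$. Then $\vp(x)$ is finite, since otherwise \eqref{wdet} would apply to $q$ for every $k$. Choosing $k$ with $k<-\vp(x)\leq k+1$, we get
\begin{equation*}
\log\det(\chi_t+Pq)\geq n\log t-\frac{\vp(x)}{t_1}-C.
\end{equation*}
On the other hand, $\dot q$ is at most the left derivative of $w(x,\cdot)$, so
\begin{equation*}
\dot q\leq n\log t-\frac{\vp(x)}{t_1}+C-A.
\end{equation*}
Thus $w$ is a subsolution for large $A$, and $U\geq w$. Since $w(t_1)$ is bounded, $w(t)\geq\vp-C$, and $w(t)\to\vp$ pointwise, the lemma follows from \eqref{upper} and dominated convergence.
\end{proof}

\begin{lemma}\label{unbounded}
If $t_1>0$ and $U(t_1)$ is bounded below, then $\tau(\vp)\leq t_1$.
\end{lemma}

\begin{proof}
Choose $C>0$ such that $U(t_1)\geq-C$, and such that $U\leq C$ and $\chi_t\leq C\omega$ on $[0,t_1]$. For $s>C$, put $p=(s-C)/t_1$ and
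\begin{equation*}
v(x)=\max_{0\leq t\leq t_1}\big(U(x,t)-pt\big).
\end{equation*}
This function is upper semi-continuous, and $-s\leq v\leq C$. Suppose that $q$ touches $v$ at $x$, and let $t$ attain the maximum at $x$.

If $t=0$, then $q$ touches $\vp$ at $x$, so $\chi_0+Pq\geq0$. In this case $\vp(x)=v(x)\geq-s$, so $x\notin E_s$. If $t>0$, then Lemma \ref{visc}(1), applied to $q+pt$, gives $\chi_t+Pq\geq0$ and $\det(\chi_t+Pq)\geq e^p$.

It follows that $(v-C)/(s+C)$ is an $\omega$-admissible function with values in $[-1,0]$, and that
\begin{equation*}
\Lambda(E_s)\geq(s+C)^{-n}e^{(s-C)/t_1}.
\end{equation*}
Letting $s\to\infty$ gives $\tau(\vp)\leq t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (2) is Lemma \ref{unbounded}, and the convergence at $t=0$ is in Lemma \ref{bounded}. To prove smoothness, let $a<b$ belong to $I\cap(\tau(\vp),\infty)$. Then $U(a)$ and $U(b)$ are bounded, and $U(a)$ is $\chi_a$-admissible by Lemma \ref{visc}(2). Lemma \ref{approx} and Corollary \ref{smoothdata} give smooth solutions $u_j$ of \eqref{scalar} on $[a,b]$ such that $u_j(a)$ decreases to $U(a)$. By Lemma \ref{visc}(3), the sequence $u_j$ is decreasing and $u_j\geq U$.

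In particular $u_j(a)$ and $u_j(b)$ are bounded below independently of $j$. By Lemma \ref{concave}, the $u_j$ are uniformly bounded on $[a,b]$, and the $\dot u_j$ are uniformly bounded on compact subintervals of $(a,b)$. By Proposition \ref{interior}, $u=\lim u_j$ is a smooth solution on $(a,b)$. It is upper semi-continuous on $M\times[a,b]$, with $u(a)=U(a)$ and $u\geq U$.

For $a<b'<b$, consider the function equal to $U$ on $[0,a]$ and to $u$ on $[a,b']$. It is upper semi-continuous, and it is a subsolution; at $t=a$ this follows from Lemma \ref{visc}(1). Hence $u\leq U$, and $U=u$ is a smooth solution on $(a,b)$. This proves (1).

Finally, if $\Phi_t+\cD U(t)$ is a smooth positive definite form, then $U(t)$ is smooth. So $t\in I$, and $t\geq\tau(\vp)$ by (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If (a) and (b) hold, then $I=(0,T)$, and $\tau(\vp)=0$ by Corollary \ref{equiv}. Theorem \ref{thm2} gives a smooth solution on $(0,T)$ which converges to $\Psi$.

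Conversely, let $\omega_t$ be any smooth solution on an interval $(0,b)$ with $\omega_t^{n-1}\to\Psi$. Fix $t_1\in(0,b)$ and define $\Phi$ and $u$ as in \eqref{potential}. Then $(0,b)\subset I$, which gives (b) and $b\leq T$. By Lemma \ref{concave},
\begin{equation*}
\dot u\geq n\log t-C\qquad\textrm{on }M\times(0,t_1].
\end{equation*}
So $u(t)-n(t\log t-t)+Ct$ decreases to an upper semi-continuous function $\vp$ as $t\downarrow0$. At a spatial maximum of $u$ we have $\dot u\leq C$, so $\max_Mu(t)\geq\max_Mu(t_1)-Ct_1$ for $t\leq t_1$. Hence $\vp$ is not identically $-\infty$. It is $(\chi_0+\ve\omega)$-admissible for every $\ve>0$, being a decreasing limit of such functions, and so it is $\chi_0$-admissible. By monotone convergence $u(t)\to\vp$ in $L^1$, and therefore $\Psi=\Phi+\cD\vp\geq0$.

We claim that $u$ is the weak flow $U$ starting at $\vp$. Setting $u(0)=\vp$ makes $u$ upper semi-continuous, and a subsolution on $[0,b']$ for each $b'<b$. So $u\leq U$. For the reverse inequality, fix $0<\theta<1$ and define $w$ on $[\theta t_1,\infty)$ by
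\begin{equation*}
w\big((1-\theta)s+\theta t_1\big)=(1-\theta)\big(U(s)+ns\log(1-\theta)\big)+\theta\big(u(t_1)+nt_1\log\theta\big),
\end{equation*}
for $s\geq0$. Suppose that $q$ touches $w$ at a time $t=(1-\theta)s+\theta t_1$ with $s>0$. The same formula relates $q$ to a function $\tilde q$ which touches $U$ at time $s$. Then $\partial_tq=\partial_s\tilde q+n\log(1-\theta)$, and
\begin{equation*}
\chi_t+Pq=(1-\theta)(\chi_s+P\tilde q)+\theta\big(\chi_{t_1}+Pu(t_1)\big)\geq(1-\theta)(\chi_s+P\tilde q).
\end{equation*}
So $w$ is a subsolution. The concavity of $u-nt\log t$ on $[0,t_1]$ says exactly that $w(\theta t_1)\leq u(\theta t_1)$. By Lemma \ref{visc}(3), $w\leq u$ on $[\theta t_1,b)$. Letting $\theta\to0$ with $s\in(0,b)$ fixed gives $U(s)\leq u(s)$, which proves the claim.

In particular $U(t)$ is bounded for all small $t>0$. By Lemma \ref{unbounded} we have $\tau(\vp)=0$, and (a) follows from Corollary \ref{equiv}. Moreover $\omega_t^{n-1}=\Phi_t+\cD U(t)$ on $(0,b)$. We saw in Section \ref{secred} that these forms and the time $T$ depend only on $\Psi$. So the solution is unique, and its maximal time interval is $(0,T)$.
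\end{proof}

\end{document}
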